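\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,esint,hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\diam{\operatorname{diam}}
\def\osc{\operatorname{osc}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcN{\mathcal{N}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[The exact range of equivalence of Besov spaces]{The exact range of equivalence of Besov spaces under sub-Gaussian heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a doubling space with a conservative diffusion satisfying a sub-Gaussian heat kernel upper bound, we prove that the heat Besov space $B^{p,q}_\sigma$ equals the Lipschitz-Besov space $\Lambda^{p,q}_\sigma$ if and only if $\sigma<\mathscr C(p)$, where $\mathscr C(p)$ measures the $L^p$ regularity of harmonic functions. This covers all $1\le p\le\infty$, $0<q\le\infty$ and $\sigma>0$. Under two-sided bounds, we show that $\mathscr C(1)>1$ exactly when the walk dimension exceeds twice the chain exponent of the metric. On p.c.f. self-similar sets, we express $\mathscr C$ through the harmonic extension matrices and prove that $\mathscr C(1)>1$ if and only if $d_W>2$. These results answer questions of S. Cao and H. Qiu.
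\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
In this paper, we determine when two classes of Besov spaces coincide on a metric measure space $(X,d,\mu)$ that carries a diffusion. Let $\{P_t\}$ be the heat semigroup, $\Delta$ its generator and $d_W\geq 2$ the walk dimension. The heat Besov spaces measure smoothness through the semigroup,
\[B^{p,q}_\sigma(X)=\Big\{f\in L^p(X):\Big(\int_0^\infty\big(t^{-\sigma/2}\|(t\Delta)^kP_tf\|_p\big)^q\frac{dt}t\Big)^{1/q}<\infty\Big\},\]
where $k>\sigma/2$ is an integer. The Lipschitz-Besov spaces measure it through differences,
\[\Lambda^{p,q}_\sigma(X)=\Big\{f\in L^p(X):\Big(\int_0^1\big(r^{-\sigma d_W/2}I_p(f,r)\big)^q\frac{dr}r\Big)^{1/q}<\infty\Big\}.\]
Here $I_p(f,r)=I_p(f,r;X)$ and
\[I_p(f,r;E)=\Big(\int_E\fint_{B(x,r)}|f(x)-f(y)|^pd\mu(y)d\mu(x)\Big)^{1/p},\]
with essential suprema when $p$ or $q$ is infinite. Write $V(x,r)=\mu(B(x,r))$. We always assume that $\mu$ is doubling, that the diffusion is conservative, and that its heat kernel satisfies
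\begin{equation}\tag{UE}
p_t(x,y)\le\frac{C}{V(x,t^{1/d_W})}\exp\Big(-c\Big(\frac{d(x,y)^{d_W}}t\Big)^{1/(d_W-1)}\Big).
\end{equation}
Section 2 gives the precise setting. Where stated, we also use the near-diagonal lower bound
\begin{equation}\tag{NLE}
p_t(x,y)\geq\frac{c}{V(x,t^{1/d_W})}\qquad\text{if }d(x,y)\le ct^{1/d_W}.
\end{equation}
Both bounds hold, for example, on post-critically finite (p.c.f.) self-similar sets with a regular harmonic structure \cite{HK,Ki2} and on Sierpinski carpets \cite{BB}.

The problem is to find the parameters for which
\begin{equation}\label{identity}
B^{p,q}_\sigma(X)=\Lambda^{p,q}_\sigma(X).
\end{equation}
See \cite{P} for background. Hu and Z\"ahle \cite{HZ} treated $p=q=2$ and $0<\sigma<1$. Grigor'yan and Liu \cite{GL} obtained (\ref{identity}) for $1<p,q<\infty$ when $\sigma$ is small in terms of the H\"older exponent of the heat kernel. For Gaussian heat kernels, J. Cao and Grigor'yan \cite{CG1,CG2} found larger regions. Critical exponents for the related problem of comparing gradients with powers of $\Delta$ have recently been studied on Vicsek graphs and metric trees \cite{F,BCC}.

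The closest earlier work is that of S. Cao and Qiu \cite{CQ}. On a p.c.f. self-similar set $K$, they introduced the curve
\begin{equation}\label{CQcurve}
p\mapsto\sup\big\{\sigma>0:\mathcal H_0\subset\Lambda^{p,\infty}_\sigma(K)\big\},
\end{equation}
where $\mathcal H_0$ is the finite dimensional space of harmonic functions. For $1<p<\infty$ and $1\le q\le\infty$, they proved (\ref{identity}) below this curve and observed that it fails above. They asked whether (\ref{identity}) holds on the curve, how to describe the curve exactly, and whether its value at $p=1$ exceeds $1$ whenever $d_W>2$.

We will remove both self-similarity and finite ramification, and settle these questions. For $0<\eps\le\frac12$, put
\begin{equation}\label{omega}
\omega_p(\eps)=\sup V(x,R)^{-1/p}I_p\big(h,\eps R;B(x,R)\big),
\end{equation}
where the supremum is over $x\in X$, $0<R\le1$, and all $h$ that are harmonic and satisfy $|h|\le1$ in $B(x,2R)$. Our critical curve is
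\[\mathscr C(p)=\sup\big\{\sigma\geq0:\omega_p(\eps)=O(\eps^{\sigma d_W/2})\text{ as }\eps\to0\big\}.\]

\begin{theorem}\label{thm1}
Let $1\le p\le\infty$, $0<q\le\infty$ and $\sigma>0$. Then $\Lambda^{p,q}_\sigma(X)\subset B^{p,q}_\sigma(X)$, and
\[B^{p,q}_\sigma(X)=\Lambda^{p,q}_\sigma(X)\quad\Longleftrightarrow\quad\sigma<\mathscr C(p).\]
When the spaces are equal, their (quasi-)norms are equivalent.
\end{theorem}

In particular, (\ref{identity}) fails at every point of the critical curve, for every $q$. No lower bound or H\"older continuity of the heat kernel is assumed.

Next we ask when the region extends beyond $\sigma=1$. In general this cannot be decided by $d_W$ alone: replacing $d$ by $d^\alpha$, $0<\alpha<1$, increases $d_W$ but leaves both spaces unchanged. Let $\mcN_\eps(x,y)$ be the least number of steps of length at most $\eps$ needed to go from $x$ to $y$, and define the \emph{chain exponent} $d_C$ by
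\[\mcN(\delta)=\sup\big\{\mcN_{\delta R}(x,y):0<R\le1,\ d(x,y)\le R\big\},\qquad d_C=\lim_{\delta\to0}\frac{\log\mcN(\delta)}{\log(1/\delta)}.\]
Under (NLE), the limit exists and $1\le d_C\le d_W/2$, by a theorem of Murugan \cite{M}. If $d$ is bi-Lipschitz to a geodesic metric, then $d_C=1$.

\begin{theorem}\label{thm2}
Assume also {\rm(NLE)}. Then $1=\mathscr C(2)\le\mathscr C(1)\le2-2d_C/d_W$. Moreover:

(a). If $d_W=2d_C$, then $\mathscr C(p)=1$ for $1\le p\le2$.

(b). If $d_W>2d_C$, then $\mathscr C(p)>1$ for $1\le p<2$, and $\mathscr C(p)<1$ for $2<p\le\infty$.
\end{theorem}

So on a geodesic space with two-sided bounds, (\ref{identity}) holds for some $\sigma>1$ if and only if $d_W>2$ and $p<2$. This applies to the generalized Sierpinski carpets, where $d_W>2$ \cite{BB,Ka}.

Finally, let $K$ be a connected p.c.f. self-similar set with contractions $F_1,\dots,F_N$ and a regular harmonic structure with weights $r_1,\dots,r_N$. As in \cite{CQ}, we use the effective resistance metric and the self-similar measure with weights $r_i^{d_H}$, so that $d_W=1+d_H$. For a word $w$, let $A_w$ be the map $h\mapsto h\circ F_w$ on $\mathcal H_0$ modulo constants.

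\begin{theorem}\label{thm3}
On $K$, the following hold.

(a). For $1\le p\le\infty$, $\mathscr C$ agrees with the curve (\ref{CQcurve}).

(b). For $1\le p<\infty$, we have $\mathscr C(p)=2s/d_W$, where $s$ is the unique solution of
\[\mathscr P_p(s):=\lim_{n\to\infty}\Big(\sum_{|w|=n}r_w^{d_H-sp}\|A_w\|^p\Big)^{1/n}=1.\]
If $p$ is an even integer, $\mathscr P_p(s)$ is the spectral radius of $\sum_{i=1}^Nr_i^{d_H-sp}A_i^{\otimes p}$.

(c). $\mathscr C(1)>1$ if and only if $d_W>2$.
\end{theorem}

For instance, $\mathscr C(4)=2-\frac12\log_533$ on the Sierpinski gasket. We do not obtain a closed form for $\mathscr P_p$ when $p$ is not even, and we do not treat $p<1$ or non-local forms.

The main new step in Theorem \ref{thm1} is that (\ref{identity}) improves itself. We cut a harmonic function into pieces at $L$ different scales and add them with random signs. The heat Besov norm of the sum stays bounded, while its small-scale differences grow by a factor $\sqrt L$. So (\ref{identity}) forces a gain in the regularity of harmonic functions, and an iteration of Campanato type turns this gain into a power.

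The idea that harmonic functions decide the range comes from \cite{CQ}. Theorems \ref{thm2} (b) and \ref{thm3} (c) rest on quantitative forms of the singularity of energy measures, which is due to Kusuoka \cite{Ku}, Ben-Bassat, Strichartz and Teplyaev \cite{BST}, Hino \cite{H}, Hino and Nakahara \cite{HN}, and Kajino and Murugan \cite{KM}. We adapt the chaining argument of \cite{KM}, and iterate sums of square roots as Bourgain \cite{Bo} did for harmonic measure.

The paper is organized as follows. Section 2 contains the setting and some standard estimates, and Section 3 the first properties of $\mathscr C$. In Section 4, we expand heat Besov functions and harmonic functions in series of resolvents. Theorem \ref{thm1} is proved in Sections 5 and 6, Theorem \ref{thm2} in Section 7, and Theorem \ref{thm3} in Section 8.

From now on we abbreviate
\[\beta=d_W,\qquad s=\sigma\beta/2,\qquad t_n=2^{-n\beta},\qquad p'=p/(p-1).\]
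The notation $f\lesssim g$ means $f\le Cg$ with $C$ depending only on the space and the exponents, and $f\asymp g$ means $f\lesssim g\lesssim f$. Sums of $p$-th powers are read as suprema when $p=\infty$. All functions are real valued.

\section{Preliminary}
Let $(X,d)$ be a complete connected metric space with more than one point, and let $\mu$ be a Borel measure with
\[0<V(x,2r)\le C_DV(x,r)<\infty,\qquad x\in X,\ r>0.\]
Closed balls are then compact. We write $f_B=\fint_Bfd\mu$ for the mean of $f$ over $B$. An \emph{$r$-net} of a set $E$ is a maximal $r$-separated subset of $E$. The balls of radius $r$ about its points cover $E$, and for fixed $A$ the balls of radius $Ar$ have bounded overlap.

If $r<\diam X/4$, connectedness gives a point at distance $2r$ from $x$. Hence
\begin{equation}\label{RVD}
V(x,3r)\geq(1+c)V(x,r),\qquad 0<r<\diam X/4.
\end{equation}
In particular, $\mu$ has no atoms.

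Let $(\mcE,\mcF)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$; see \cite{FOT}. We assume that $P_t1=1$, and that $P_t$ has a kernel satisfying (UE) for all $t>0$ and a.e. $x,y$. On $L^\infty$, the generator $\Delta$ is understood as the adjoint of the generator on $L^1$.

\subsection{The Laplacian and harmonic functions}
Put $Q_t^k=(t\Delta)^kP_t$. For an open set $U$, let $P_t^U$ be the semigroup killed outside $U$, and let $G^U=\int_0^\infty P_t^Udt$.

\begin{lemma}\label{heat}
(a). For $k\geq0$, $M>0$ and $t=r^\beta$, the operator $Q_t^k$ has a kernel with
\begin{equation}\label{kernel}
|Q_t^k(x,y)|\le C_{k,M}\sum_{j\geq0}2^{-jM}\frac{1_{B(x,2^jr)}(y)}{V(x,2^jr)}.
\end{equation}
It is bounded on every $L^p$ uniformly in $t$, and $Q_t^k1=0$ if $k\geq1$.

(b). For each $\eta>0$ there is $\delta>0$ such that, for every ball $U=B(x,r)$ and $t\le(\delta r)^\beta$, we have $1-P_t^U1\le\eta$ a.e. in $B(x,r/4)$.

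(c). There is $\rho_0\in(0,1]$ such that $\|G^U\|_{L^p\to L^p}\lesssim\rho^\beta$ for $U=B(x,4\rho)$, $\rho\le\rho_0$ and $1\le p\le\infty$.
\end{lemma}
\begin{proof}
By \cite[Theorem 4]{D}, $|t^k\partial_t^kp_t(x,y)|$ obeys the bound in (UE), with other constants. Together with doubling and $P_t1=1$, this gives (a). Part (b) follows from the tail bound contained in (UE) and from $P_t1=1$; see \cite[Theorem 3.1]{GH}.

For (c), let $t=(A\rho)^\beta$. By (UE) and (\ref{RVD}), $P_t^U1\le CV(x,4\rho)/V(x,A\rho)\le\frac12$, provided $A$ is large and then $\rho_0$ is small. Thus $G^U1\le2t$, and (c) follows by symmetry and interpolation.
\end{proof}

\begin{definition}
Let $\lambda\geq0$ and let $\Omega$ be a ball. A function $v\in\mcF\cap L^\infty$ is \emph{$\lambda$-harmonic} in $\Omega$ if
\[\mcE(v,\varphi)+\lambda\int v\varphi\,d\mu=0,\qquad\forall\varphi\in\mcF\cap C_c(\Omega).\]
It is \emph{harmonic} if this holds with $\lambda=0$.
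\end{definition}

By strong locality, we may subtract a constant from a function harmonic in $\Omega$. When $X$ is unbounded, the constant is first multiplied by a function in $\mcF\cap C_c(X)$ that equals $1$ near $\overline\Omega$.

\begin{lemma}\label{local}
(a). For each $\eta>0$ there is $\lambda_*$ such that, if $v$ is $\lambda$-harmonic in $B(y,\rho)$ and $\lambda\rho^\beta\geq\lambda_*$, then $\|v\|_{L^\infty(B(y,\rho/8))}\le\eta\|v\|_{L^\infty(B(y,\rho))}$.

(b). If $h$ is harmonic in $B(x,2R)$, then $\|h\|_{L^\infty(B(x,R))}\lesssim\fint_{B(x,2R)}|h|\,d\mu$.
\end{lemma}
\begin{proof}
Let $v$ be $\lambda$-harmonic in $B(y,\rho)$, and let $\tau$ be the exit time of the diffusion $Y$ from $U=B(y,\rho/2)$. For the quasi-continuous version of $v$, Dynkin's formula \cite[Chapter 4]{FOT} gives $v(z)=\mathbb E_z[e^{-\lambda(t\wedge\tau)}v(Y_{t\wedge\tau})]$ for quasi-every $z\in U$. The paths are continuous, so $Y_\tau\in B(y,\rho)$ when $\tau<\infty$. With $t=(\delta\rho/2)^\beta$ and $\delta=\delta(\eta)$ from Lemma \ref{heat} (b), we get
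\begin{equation}\label{dynkin}
|v|\le e^{-\lambda t}P_t(1_U|v|)+\eta\|v\|_{L^\infty(B(y,\rho))}\quad\text{a.e. in }B(y,\rho/8).
\end{equation}
Using $\eta/2$ in place of $\eta$ proves (a).

For (b), let $M_j$ be the essential supremum of $|h|$ on $B(x,(2-2^{-j})R)$. Apply (\ref{dynkin}) at the points $y$ of this ball with $\rho=2^{-j-1}R$. By (UE) and doubling,
\[M_j\le C_\eta C_D^j\fint_{B(x,2R)}|h|\,d\mu+\eta M_{j+1}.\]
Take $\eta=1/(2C_D)$ and iterate, noting that $\sup_jM_j<\infty$.
\end{proof}

\subsection{Besov spaces on $X$}
We fix an integer $k>\sigma/2$; the proofs work for any choice. The (quasi-)norm of each of the two spaces is $\|f\|_p$ plus the integral in its definition. Doubling and Jensen's inequality give
\begin{align}
I_p(f,r)&\lesssim\|f\|_p,\label{I1}\\
I_p(f,r;E)&\le C_AI_p(f,r';E),&&r\le r'\le Ar,\label{I2}\\
\|f-f_B\|_{L^p(B)}&\lesssim I_p(f,2r;B),&&B=B(x,r).\label{I3}
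\end{align}
Also, $\|\Delta^kP_tf\|_p$ is nonincreasing in $t$. Therefore
\begin{align}
\|f\|_{\Lambda^{p,q}_\sigma}&\asymp\|f\|_p+\big\|2^{ms}I_p(f,2^{-m})\big\|_{l^q},\label{normL}\\
\|f\|_{B^{p,q}_\sigma}&\asymp\|f\|_p+\big\|2^{ms}\|Q^k_{t_m}f\|_p\big\|_{l^q},\label{normB}
\end{align}
where $m$ may range over either $m\geq0$ or $m\in\mathbb Z$. In particular, $I_p(f,r)\lesssim r^s\|f\|_{\Lambda^{p,q}_\sigma}$ for all $r>0$.

By Fatou's lemma both spaces are complete, and they embed continuously in $L^p$. By the closed graph theorem, any inclusion between them is continuous. We will often use the elementary inequality
\begin{equation}\label{conv}
\Big\|\sum_n2^{-\gamma|m-n|}a_n\Big\|_{l^q}\le C_{\gamma,q}\|a_m\|_{l^q},\qquad\gamma>0,\ 0<q\le\infty.
\end{equation}

\section{A critical curve}
It is convenient to measure regularity in powers of the distance.

\begin{definition}
For $1\le p\le\infty$ and $\omega_p$ as in (\ref{omega}), let
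\[s_p=\sup\big\{a\geq0:\omega_p(\eps)=O(\eps^a)\big\},\quad\text{so that }\mathscr C(p)=2s_p/\beta.\]
\end{definition}

Note that $\omega_p\le2$, so $a=0$ is always admissible.

\begin{proposition}\label{concave}
$\mathscr C$ is a nondecreasing concave function of $\frac1p\in[0,1]$.
\end{proposition}
\begin{proof}
The quantity in (\ref{omega}) is the $L^p$ norm of $h(y)-h(z)$ with respect to a probability measure on pairs $(y,z)$ that does not depend on $p$. So $\omega_p$ is nondecreasing in $p$, and $\omega_p\le\omega_{p_0}^{1-\theta}\omega_{p_1}^\theta$ if $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$.
\end{proof}

Upper bounds on $\mathscr C$ will come from duality.

\begin{lemma}\label{dual}
Let $1\le p\le\infty$.

(a). For $u\in L^p$, $g\in L^{p'}$ and $r,M>0$,
\[\Big|\int(u-P_{r^\beta}u)g\,d\mu\Big|\le C_M\sum_{j\geq0}2^{-jM}I_p(u,2^jr)I_{p'}(g,2^jr).\]

(b). Let $a,b\geq0$. Suppose that $I_p(P_1f,r)=O(r^a)$ for each $f\in L^1\cap L^\infty$. If the functions $g\in L^2\cap L^{p'}$ with $I_{p'}(g,r)=O(r^b)$ are dense in $L^2$, then $a+b\le\beta$. In particular, the first assumption alone implies $a\le\beta-1$.
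\end{lemma}
\begin{proof}
(a). As $P_t1=1$, the integral equals
\[\frac12\iint p_{r^\beta}(x,y)\big(u(x)-u(y)\big)\big(g(x)-g(y)\big)d\mu(y)d\mu(x).\]
Apply (\ref{kernel}) and H\"older's inequality.

(b). By (\ref{I1}), both bounds extend to all $r>0$. Suppose $a+b>\beta$. Apply (a) to $u=P_1f$, divide by $r^\beta$ and let $r\to0$. This gives $\int g\Delta P_1f\,d\mu=0$. By density $\Delta P_1=0$, so $\Delta=0$ and $P_t$ is the identity. This contradicts (UE), since $\mu$ has no atoms. For the last statement, take $b=1$ and compactly supported Lipschitz functions $g$.
\end{proof}

\section{Resolvent expansions}
For $n\geq0$, let
\[T_n=(1-t_n\Delta)^{-1}=\int_0^\infty e^{-\tau}P_{\tau t_n}d\tau.\]
This is a positive integral operator and a contraction on every $L^p$, and $t_n\Delta T_n=T_n-1$. These operators take the place of the Haar and tent functions of \cite{CQ}.

\subsection{An expansion of heat Besov functions}
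The first lemma is a form of the $J$-method of real interpolation.

\begin{lemma}\label{series}
Let $0<s<\beta$. Then $f\in B^{p,q}_\sigma(X)$ if and only if $f=\sum_{n\geq0}T_ng_n$ with $\{2^{ns}\|g_n\|_p\}\in l^q$. The infimum of $\big\|2^{ns}\|g_n\|_p\big\|_{l^q}$ over such expansions is comparable to $\|f\|_{B^{p,q}_\sigma}$.
\end{lemma}
\begin{proof}
Since $Q^k_{t_m}T_n=(t_m/t_n)Q^{k-1}_{t_m}(T_n-1)$, we have
\[\|Q^k_{t_m}T_ng\|_p\lesssim\min\{1,2^{(n-m)\beta}\}\|g\|_p.\]
With (\ref{normB}) and (\ref{conv}), this proves that $\|\sum_nT_ng_n\|_{B^{p,q}_\sigma}\lesssim\big\|2^{ns}\|g_n\|_p\big\|_{l^q}$.

Conversely, let $f\in B^{p,q}_\sigma(X)$. Taylor's formula for $t\mapsto P_tf$ gives $f=f_*+\sum_{n\geq0}f_n$, where
\[f_*=\sum_{j=0}^{k-1}\frac{(-1)^j}{j!}Q_1^jf,\qquad f_n=\frac{(-1)^k}{(k-1)!}\int_{t_{n+1}}^{t_n}Q_t^kf\,\frac{dt}t.\]
The series converges absolutely in $L^p$. When $p=\infty$, its sum is identified by the weak$^*$ convergence $P_tf\to f$. For $t_{n+1}\le t\le t_n$, write $Q^k_t=(t/t_{n+2})^kP_{t-t_{n+2}}Q^k_{t_{n+2}}$. Lemma \ref{heat} (a) then yields
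\[\|(1-t_n\Delta)f_n\|_p\lesssim\|Q^k_{t_{n+2}}f\|_p,\qquad\|(1-\Delta)f_*\|_p\lesssim\|f\|_p.\]
Take $g_0=(1-\Delta)(f_*+f_0)$ and $g_n=(1-t_n\Delta)f_n$ for $n\geq1$.
\end{proof}

\subsection{An expansion of harmonic functions}
On fractals, multiplication by a cutoff function need not preserve the domain of $\Delta$ \cite{BST}. The next lemma localizes harmonic functions without taking products.

\begin{lemma}\label{expansion}
There is $n_0\in\mathbb N$ with the following property. Let $n\geq0$, $2^{-n-1}<R\le2^{-n}$, and let $h$ be harmonic in $B(x,2R)$. Then there are functions $g_j$, $j\geq0$, vanishing outside $B(x,2R)$, such that
\[\|g_j\|_\infty\le2^{-j\beta}\|h\|_{L^\infty(B(x,2R))}\]
and the function $u=\sum_{j\geq0}T_{n+n_0+j}g_j$ equals $h$ a.e. in $B(x,\frac32R)$.
\end{lemma}
\begin{proof}
Put $\Omega_j=B\big(x,(\frac32+2^{-j-1})R\big)$ and $\lambda_j=1/t_{n+n_0+j}$ for $j\geq0$, and put $\lambda_{-1}=0$. Starting from $v_0=h$, define
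\[g_j=\Big(1-\frac{\lambda_{j-1}}{\lambda_j}\Big)1_{\Omega_j}v_j,\qquad v_{j+1}=v_j-T_{n+n_0+j}g_j.\]
All $v_j$ belong to $\mcF\cap L^\infty$. If $v_j$ is $\lambda_{j-1}$-harmonic in $\Omega_j$, then for $\varphi\in\mcF\cap C_c(\Omega_j)$,
\[\mcE(v_{j+1},\varphi)+\lambda_j\int v_{j+1}\varphi\,d\mu=(\lambda_j-\lambda_{j-1})\int v_j\varphi\,d\mu-\lambda_j\int g_j\varphi\,d\mu=0.\]
By induction, $v_{j+1}$ is $\lambda_j$-harmonic in $\Omega_j$ for every $j$.

Let $a_j=\|v_j\|_{L^\infty(\Omega_j)}$. Then $\|g_j\|_\infty\le a_j$ and $\|v_{j+1}\|_{L^\infty(\Omega_j)}\le2a_j$. Every ball of radius $\rho=2^{-j-2}R$ centered in $\Omega_{j+1}$ lies in $\Omega_j$, and $\lambda_j\rho^\beta\geq2^{(n_0-3)\beta}$. So for large $n_0$, Lemma \ref{local} (a) applies with $\eta=2^{-\beta-1}$ and gives $a_{j+1}\le2^{-\beta}a_j$. This proves the bound on $g_j$. It also shows that $v_J=h-\sum_{j<J}T_{n+n_0+j}g_j$ tends to zero in $L^\infty(B(x,\frac32R))$.
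\end{proof}

\section{Embedding $\Lambda^{p,q}_\sigma(X)$ into $B^{p,q}_\sigma(X)$}
This direction follows from the usual kernel argument, as in \cite{GL}.

\begin{proposition}\label{easy}
For $1\le p\le\infty$, $0<q\le\infty$ and $\sigma>0$, we have $\|f\|_{B^{p,q}_\sigma}\lesssim\|f\|_{\Lambda^{p,q}_\sigma}$.
\end{proposition}
\begin{proof}
Since $Q_t^k1=0$, we have $Q_t^kf(x)=\int Q_t^k(x,y)(f(y)-f(x))d\mu(y)$. By (\ref{kernel}) with $M=s+1$,
\[2^{ms}\|Q^k_{t_m}f\|_p\lesssim\sum_{j\geq0}2^{-j}\,2^{(m-j)s}I_p(f,2^{j-m}).\]
Now apply (\ref{normL}), (\ref{normB}) and (\ref{conv}).
\end{proof}

\section{Embedding $B^{p,q}_\sigma(X)$ into $\Lambda^{p,q}_\sigma(X)$}
Throughout this section, $1\le p\le\infty$ and $0<q\le\infty$.

\subsection{Below the critical curve}
We first transfer regularity between harmonic functions and resolvents. The weak form of condition (2) below is what will let us handle the curve itself.

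\begin{proposition}\label{transfer}
For $0<s<\beta$, the following are equivalent.

(1) $s<s_p$.

(2) $\liminf_{\eps\to0}\eps^{-s}\omega_p(\eps)=0$.

(3) There is $a\in(s,\beta)$ such that
\begin{equation}\label{resolvent}
I_p(T_ng,r)\lesssim(2^nr)^a\|g\|_p,\qquad\forall g\in L^p,\ n\geq0,\ r>0.
\end{equation}
\end{proposition}
\begin{proof}
$(1)\Longrightarrow(2)$ is clear.

$(2)\Longrightarrow(3)$. It suffices to treat bounded $g$ with bounded support. The general case follows by truncating $g$ and using dominated convergence and Fatou's lemma. Let $u=T_ng$, so that $u\in\mcF\cap L^\infty$ and $\Delta u\in L^\infty$.\vspace{0.2cm}

\noindent\textit{Claim. For $0<\eps\le\frac12$ and $\rho\le\rho_0$,
\begin{equation}\label{step}
I_p(u,\eps\rho)\le C_1\omega_p(\eps)I_p(u,8\rho)+C_1\rho^\beta\|\Delta u\|_p,
\end{equation}
with $C_1$ independent of $u$, $\eps$ and $\rho$.}\vspace{0.2cm}

Let $\{x_i\}$ be a $\rho$-net of $X$, and put $B_i=B(x_i,\rho)$ and $U_i=B(x_i,4\rho)$. Set $w_i=G^{U_i}(-\Delta u)$ and $h_i=u-u_{U_i}-w_i$. Then $h_i$ is harmonic in $U_i$, and $\|w_i\|_p\lesssim\rho^\beta\|\Delta u\|_{L^p(U_i)}$ by Lemma \ref{heat} (c). We use in turn (\ref{omega}) and (\ref{I1}), Lemma \ref{local} (b), and (\ref{I3}) together with $\omega_p\le2$:
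\[\begin{aligned}
I_p(u,\eps\rho;B_i)&\le\omega_p(\eps)\mu(B_i)^{1/p}\|h_i\|_{L^\infty(B(x_i,2\rho))}+C\|w_i\|_p\\
&\lesssim\omega_p(\eps)\|h_i\|_{L^p(U_i)}+\|w_i\|_p\\
&\lesssim\omega_p(\eps)I_p(u,8\rho;U_i)+\rho^\beta\|\Delta u\|_{L^p(U_i)}.
\end{aligned}\]
The $U_i$ have bounded overlap, so summing $p$-th powers proves the claim.\vspace{0.2cm}

By (2), we can fix $\eps$ such that $C_1\omega_p(\eps)<\theta^s$, where $\theta=\eps/8$. Choose $a\in(s,\beta)$ with $C_1\omega_p(\eps)\le\theta^a$. Let $\rho=2^{-n}\rho_0$ and $\phi_l=\theta^{-la}I_p(u,8\theta^l\rho)$. As $\rho^\beta\|\Delta u\|_p\le2\|g\|_p$, applying (\ref{step}) at scale $\theta^l\rho$ gives
\[\phi_{l+1}\le\phi_l+2C_1\theta^{-a}\theta^{l(\beta-a)}\|g\|_p.\]
Hence $\sup_l\phi_l\lesssim\|g\|_p$. This proves (\ref{resolvent}), by (\ref{I2}) for $r\le8\rho$ and by (\ref{I1}) for $r>8\rho$.

$(3)\Longrightarrow(1)$. Let $x,R,h$ be as in (\ref{omega}), and expand $h$ by Lemma \ref{expansion}. For $\eps\le\frac12$, the quantity $I_p(h,\eps R;B(x,R))$ only involves values of $h$ in $B(x,\frac32R)$. It is therefore at most
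\[\sum_{j\geq0}I_p(T_{n+n_0+j}g_j,\eps R)\lesssim\sum_{j\geq0}(2^j\eps)^a2^{-j\beta}V(x,R)^{1/p}\lesssim\eps^aV(x,R)^{1/p}.\]
So $s_p\geq a>s$.
\end{proof}

\begin{corollary}\label{semigroup}
We have $s_p\le\beta-1$. If $0<s<s_p$, then
\begin{equation}\label{wBE}
I_p(P_tf,r)\lesssim\big(r/t^{1/\beta}\big)^s\|f\|_p,\qquad\forall f\in L^p,\ 0<t\le1,\ r>0.
\end{equation}
\end{corollary}
\begin{proof}
Let $0<s<s_p\wedge\beta$. By (\ref{I1}), the estimate (\ref{resolvent}) remains true with $s$ in place of $a$. For $t_{n+1}<t\le t_n$, write $P_t=T_n(1-t_n\Delta)P_t$ to get (\ref{wBE}). Lemma \ref{dual} (b) now gives $s\le\beta-1$. Hence $s_p\le\beta-1$.
\end{proof}

For $p=\infty$, (\ref{wBE}) is the weak Bakry-\'Emery estimate of \cite{ABC} at small times.

\begin{proposition}\label{below}
If $0<\sigma<\mathscr C(p)$, then $\|f\|_{\Lambda^{p,q}_\sigma}\lesssim\|f\|_{B^{p,q}_\sigma}$.
\end{proposition}
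\begin{proof}
Here $s<s_p<\beta$. Write $f=\sum_nT_ng_n$ as in Lemma \ref{series}, and take $a>s$ from Proposition \ref{transfer}. By (\ref{I1}) and (\ref{resolvent}),
\[2^{ms}I_p(f,2^{-m})\lesssim\sum_{n\geq0}\min\big\{2^{(m-n)s},2^{(n-m)(a-s)}\big\}\,2^{ns}\|g_n\|_p.\]
The result follows from (\ref{normL}) and (\ref{conv}).
\end{proof}

\subsection{On and above the critical curve}
We now show that the embedding forces harmonic functions to be more regular than it appears to require.

\begin{proposition}\label{gain}
Let $0<s<\beta$ and suppose that $B^{p,q}_\sigma(X)\subset\Lambda^{p,q}_\sigma(X)$. Then
\[\omega_p(2^{-L-3})\lesssim L^{-1/2}2^{-Ls},\qquad\forall L\geq1.\]
\end{proposition}
\begin{proof}
Recall that the inclusion is continuous. Let $2^{-n-1}<R\le2^{-n}$ with $n\geq0$, and let $h$ be harmonic in $B(x_0,2R)$ with $|h|\le1$ there. Write $B=B(x_0,R)$. Let $u$ be given by Lemma \ref{expansion}, so that $u=h$ in $B(x_0,\frac32R)$. By the hypothesis and Lemma \ref{series},
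\begin{equation}\label{top}
\|u\|_{\Lambda^{p,q}_\sigma}\lesssim\|u\|_{B^{p,q}_\sigma}\lesssim R^{-s}\mu(B)^{1/p}.
\end{equation}

For $n+4\le m\le n+3+L$, let $\{x_{m,i}\}_i$ be a $2^{-m-1}$-net of $B$; it is finite. The balls $U_{m,i}=B(x_{m,i},2^{2-m})$ lie in $B(x_0,\frac32R)$, and have bounded overlap for each $m$. Apply Lemma \ref{expansion} to $h-h_{U_{m,i}}$, with center $x_{m,i}$ and radius $2^{-m}$. We obtain
\[u_{m,i}=\sum_{j\geq0}T_{m+n_0+j}g_{m,i,j},\qquad u_{m,i}=h-h_{U_{m,i}}\ \text{ a.e. in }B(x_{m,i},\tfrac322^{-m}).\]
The function $g_{m,i,j}$ vanishes outside $U_{m,i}$. Since $h=u$ in $U_{m,i}$, Lemma \ref{local} (b) and (\ref{I3}) give
\begin{equation}\label{pieces}
\|g_{m,i,j}\|_p\lesssim2^{-j\beta}\|u-u_{U_{m,i}}\|_{L^p(U_{m,i})}\lesssim2^{-j\beta}I_p(u,2^{3-m};U_{m,i}).
\end{equation}
Let $\xi_{m,i}$ be independent uniform random signs, and set $f_\xi=\sum_{m,i}\xi_{m,i}u_{m,i}$.\vspace{0.2cm}

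\noindent\textit{Claim 1. $\|f_\xi\|_{\Lambda^{p,q}_\sigma}\lesssim R^{-s}\mu(B)^{1/p}$, uniformly in $\xi$ and $L$.}\vspace{0.2cm}

Write $f_\xi=\sum_lT_l\tilde g_l$, where $\tilde g_l=\sum_{m+n_0+j=l}\sum_i\xi_{m,i}g_{m,i,j}$. By (\ref{pieces}) and bounded overlap,
\[2^{ls}\|\tilde g_l\|_p\lesssim\sum_{m\le l}2^{-(l-m)(\beta-s)}\,2^{ms}I_p(u,2^{3-m}).\]
Lemma \ref{series}, (\ref{conv}) and (\ref{normL}) give $\|f_\xi\|_{B^{p,q}_\sigma}\lesssim\|u\|_{\Lambda^{p,q}_\sigma}$. The claim follows from the hypothesis and (\ref{top}).\vspace{0.2cm}

\noindent\textit{Claim 2. For $r=2^{-L-3}R$, we have $\sqrt L\,I_p(h,r;B)\lesssim\mathbb E\,I_p(f_\xi,r)$.}\vspace{0.2cm}

Let $x\in B$ and $d(x,y)<r$. For each of the $L$ values of $m$, we have $r\le2^{-m}$, so some ball $B(x_{m,i},\frac322^{-m})$ contains both $x$ and $y$. For this $i$,
\[u_{m,i}(x)-u_{m,i}(y)=h(x)-h(y),\]
apart from a null set of pairs. By Khintchine's inequality,
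\[\mathbb E|f_\xi(x)-f_\xi(y)|\gtrsim\Big(\sum_{m,i}|u_{m,i}(x)-u_{m,i}(y)|^2\Big)^{1/2}\geq\sqrt L\,|h(x)-h(y)|.\]
The expectation is a finite average, so the claim follows from the triangle inequality in $L^p$.\vspace{0.2cm}

Since $I_p(f_\xi,r)\lesssim r^s\|f_\xi\|_{\Lambda^{p,q}_\sigma}$, the two claims give
\[I_p(h,r;B)\lesssim L^{-1/2}(r/R)^s\mu(B)^{1/p}.\]
Take the supremum over $x_0$, $R$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Propositions \ref{easy} and \ref{below} give the general inclusion, and the identity with equivalent norms for $\sigma<\mathscr C(p)$.

Conversely, suppose (\ref{identity}) holds for some $q$ and some $\sigma>0$. For $f\in L^p$ we have $\|Q_t^kP_1f\|_p\lesssim t^k\|f\|_p$, so $P_1f\in B^{p,q}_\sigma(X)=\Lambda^{p,q}_\sigma(X)$. Lemma \ref{dual} (b) shows that $s\le\beta-1$. Proposition \ref{gain} therefore applies and verifies condition (2) of Proposition \ref{transfer}. Hence $s<s_p$, that is, $\sigma<\mathscr C(p)$.
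\end{proof}

\section{The region $\sigma>1$}
In this section we also assume (NLE), for all $t>0$ and a.e. $x,y$. Let $\Gamma(f)$ be the energy measure of $f\in\mcF$. We use three known consequences of doubling, (UE) and (NLE). The first two are the Poincar\'e and reverse Poincar\'e inequalities \cite[Sections 2 and 3]{KM}: there is $C_P\geq1$ such that
\begin{align}
\int_{B(x,r)}|f-f_{B(x,r)}|^2d\mu&\lesssim r^\beta\,\Gamma(f)\big(B(x,C_Pr)\big),\label{PI}\\
\Gamma(h)\big(B(x,r)\big)&\lesssim r^{-\beta}\inf_{c\in\mathbb R}\int_{B(x,2r)}|h-c|^2d\mu,\label{RPI}
\end{align}
for $f\in\mcF$ and $h$ harmonic in $B(x,2r)$. The third is Murugan's bound \cite[Theorem 1.6]{M},
\begin{equation}\label{chain}
\mcN_\eps(x,y)\lesssim\big(1+d(x,y)/\eps\big)^{\beta/2},\qquad x,y\in X,\ \eps>0.
\end{equation}
Refining each step of a chain shows that $\mcN(\delta\delta')\le\mcN(\delta)\mcN(\delta')$. Also $\mcN$ is nonincreasing and $\mcN(\delta)\geq1/\delta$. So the limit $d_C$ exists, and lies in $[1,\beta/2]$.

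\subsection{Two bounds}
We begin with the value of the curve at $p=2$ and an upper bound at $p=1$.

\begin{proposition}\label{bounds}
We have $s_2=\beta/2$ and $s_1\le\beta-d_C$.
\end{proposition}
\begin{proof}
By (NLE) with $t=(r/c)^\beta$,
\[I_2(f,r)^2\lesssim\iint p_t(x,y)|f(x)-f(y)|^2d\mu(y)d\mu(x)\le2t\,\mcE(f,f).\]
As $\mcE(T_ng,T_ng)\le t_n^{-1}\|g\|_2^2$, (\ref{resolvent}) holds with $p=2$ and $a=\beta/2$. So $s_2\geq\beta/2$. If $0<a<s_2$, then (\ref{wBE}) and the density of the range of $P_1$ allow $b=a$ in Lemma \ref{dual} (b). Thus $s_2\le\beta/2$.

For the second bound, we test with the chain distance, as in \cite{M}, and use a duality argument like the one behind the pseudo-Poincar\'e inequality of \cite{ABC}. Fix $0<a<s_1$, $0<\delta<1$, $0<R\le1$ and points with $d(x_0,x_1)\le R$. Put $\eps=\delta R$, $\tau=\eps^\beta$, $n=\mcN_\eps(x_0,x_1)$, and
\[g_i=n\wedge\mcN_\eps(x_i,\cdot),\qquad i=0,1.\]
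These are bounded nonnegative Borel functions with $g_0+g_1\geq n$. By (\ref{chain}), $I_\infty(g_i,2^j\eps)\lesssim2^{j\beta/2}$.

Let $L=\lceil(3/(c\delta))^\beta\rceil$, with $c\le1$ from (NLE). Then $L\tau\asymp R^\beta\lesssim1$. By the semigroup property, (\ref{wBE}) extends to $t\le L\tau$. Apply Lemma \ref{dual} (a) with $u=P_{l\tau}f$, $f\in L^1$ and $r=\eps$. Using (\ref{wBE}) for $l\geq1$ and (\ref{I1}) for $l=0$, we get
\[\|P_{l\tau}g_i-P_{(l+1)\tau}g_i\|_\infty\lesssim(1+l)^{-a/\beta},\qquad0\le l<L.\]
Summing gives $\|g_i-P_{L\tau}g_i\|_\infty\lesssim\delta^{a-\beta}$. Since $g_i\le1$ in $B(x_i,\eps)$, we have $P_{L\tau}g_i\lesssim\delta^{a-\beta}$ a.e. there. Points of $B(x_i,\eps)$ and $B(x_0,R)$ are at distance at most $3R\le c(L\tau)^{1/\beta}$, so (NLE) yields
\[n\le\fint_{B(x_0,R)}(g_0+g_1)d\mu\lesssim\delta^{a-\beta}.\]
Therefore $\mcN(\delta)\lesssim\delta^{a-\beta}$ and $d_C\le\beta-a$.
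\end{proof}

\subsection{Energy measures of harmonic functions}
Assume now that $d_C<\beta/2$, and fix $b\in(d_C,\beta/2)$. Choose $\theta\in(0,1)$ with $\mcN(\theta)\le\theta^{-b}$, and refine chains repeatedly by the factor $\theta$. Starting at scale $\rho$, the $l$-th refinement adds points within distance $\mcN(\theta)\theta^l\rho$ of the previous ones. So there is $C_*\geq1$ with the following property.\vspace{0.2cm}

\noindent$(*)$ \textit{If $d(z,y)\le\rho\le1$ and $0<\delta\le\rho$, then $z$ and $y$ are joined inside $B(z,C_*\rho)$ by a chain with at most $C_*(\rho/\delta)^b$ steps of length at most $\delta$.}\vspace{0.2cm}

By \cite[Theorem 2.2]{HyK}, there are $\kappa\in(0,1)$ and nested Borel partitions $\mathcal D_n$ of $X$ into \emph{cubes}, such that each $D\in\mathcal D_n$ satisfies
\[B(z_D,\kappa^n/3)\subset D\subset B(z_D,2\kappa^n)\]
for some point $z_D$.

\begin{lemma}\label{hellinger}
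There are $L\in\mathbb N$ and $\eta\in(0,1)$ with the following property. If $n\geq0$, $D\in\mathcal D_n$, $h$ is harmonic in $B(z_D,\kappa^n/3)$ and $\nu=\Gamma(h)$, then
\[\sum_{D'\in\mathcal D_{n+L},\,D'\subset D}\sqrt{\nu(D')\mu(D')}\le(1-\eta)\sqrt{\nu(D)\mu(D)}.\]
\end{lemma}
\begin{proof}
We may assume $\nu(D)>0$, and scale $h$ so that $\nu(D)=\mu(D)$. By doubling, there is $c_L\in(0,1)$ such that $\mu(D')\geq c_L\mu(D)$ for all the cubes $D'$ in the sum. Take $\eta=c_L/8$, and suppose the inequality fails. Then
\[\sum_{D'}\big(\sqrt{\nu(D')}-\sqrt{\mu(D')}\big)^2<2\eta\mu(D)=\tfrac14c_L\mu(D),\]
and consequently
\begin{equation}\label{flat}
\tfrac14\mu(D')\le\nu(D')\le\tfrac94\mu(D')\qquad\text{for every }D'.
\end{equation}
We show that this is impossible for large $L$. The constants below do not depend on $L$.

Let $z=z_D$, $\rho=\kappa^n/(12C_*)$ and $\delta=\kappa^{n+L}$, with $L$ so large that $16C_P\delta\le\rho$. For $y\in B(z,C_*\rho)$, the ball $B(y,2C_P\delta)$ lies in $D$. By (\ref{flat}), its $\nu$-measure is at most $CV(y,\delta)$. So (\ref{PI}) gives
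\[\fint_{B(y,2\delta)}|h-h_{B(y,2\delta)}|^2d\mu\lesssim\delta^\beta.\]
In particular, $|h_{B(y,\delta)}-h_{B(y',\delta)}|\lesssim\delta^{\beta/2}$ if $d(y,y')\le\delta$. Adding these differences along the chains in $(*)$, we get
\[\fint_{B(y,\delta)}|h-h_{B(z,\delta)}|^2d\mu\lesssim(\rho/\delta)^{2b}\delta^\beta,\qquad y\in B(z,\rho).\]
Sum over a $\delta$-net of $B(z,\rho)$ and apply (\ref{RPI}). The result is
\[\nu\big(B(z,\rho/2)\big)\lesssim(\delta/\rho)^{\beta-2b}V(z,\rho).\]
On the other hand, the cubes $D'$ that meet $B(z,\rho/4)$ lie in $B(z,\rho/2)$. So (\ref{flat}) gives $\nu(B(z,\rho/2))\geq\frac14V(z,\rho/4)\gtrsim V(z,\rho)$. Since $\beta>2b$ and $\delta/\rho=12C_*\kappa^L$, the two bounds are contradictory for large $L$.
\end{proof}

\begin{proposition}\label{strict}
If $d_C<\beta/2$, then $s_1>\beta/2$.
\end{proposition}
\begin{proof}
Let $x,R,h$ be as in (\ref{omega}), and let $\nu=\Gamma(h)$. Covering $B(x,\frac32R)$ by balls of radius $R/4$ and using (\ref{RPI}), we have $\nu(B(x,\frac32R))\lesssim R^{-\beta}V(x,R)$.

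Let $n$ be the least integer with $\kappa^n\le R/32$. The cubes of $\mathcal D_n$ that meet $B(x,\frac54R)$ lie in $B(x,\frac32R)$. Let $\mathcal S_m$ be the set of their subcubes in $\mathcal D_{n+mL}$. Applying Lemma \ref{hellinger} $m$ times, and then the Cauchy-Schwarz inequality, gives
\[\sum_{D\in\mathcal S_m}\sqrt{\nu(D)\mu(D)}\lesssim(1-\eta)^mR^{-\beta/2}V(x,R).\]
For $\eps\le1/(8C_P)$, put $r=\eps R$ and choose $m\geq0$ with $\kappa^{mL}\asymp\eps$. Let $\{y_i\}$ be an $r$-net of $B(x,R)$. By (\ref{PI}),
\[I_1\big(h,r;B(y_i,r)\big)\lesssim r^{\beta/2}\sqrt{V(y_i,r)\,\nu\big(B(y_i,2C_Pr)\big)}.\]
Each ball $B(y_i,2C_Pr)$ is covered by cubes of $\mathcal S_m$ of measure comparable to $V(y_i,r)$, and each cube meets a bounded number of these balls. Hence
\[I_1\big(h,r;B(x,R)\big)\lesssim r^{\beta/2}\sum_{D\in\mathcal S_m}\sqrt{\nu(D)\mu(D)}\lesssim\eps^{\beta/2+\gamma}V(x,R),\]
where $\gamma=\log(1-\eta)/\log\kappa^L>0$.
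\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion and (a) follow from Propositions \ref{concave} and \ref{bounds}. In case (b), Proposition \ref{strict} gives $\mathscr C(1)>1=\mathscr C(2)$. By concavity, $\mathscr C(p)$ is at least $1+(\frac2p-1)(\mathscr C(1)-1)$ for $p\le2$, and at most this number for $p\geq2$.
\end{proof}

\section{The critical curve on p.c.f. self-similar sets}
We use the setting of \cite[Section 2]{CQ} and \cite{Ki1}. Thus $K=\bigcup_{i=1}^NF_iK$ is a connected p.c.f. self-similar set with boundary $V_0$. It has a regular harmonic structure $(H,\{r_i\})$, with $0<r_i<1$, and
\[\mcE(f,g)=\sum_{i=1}^Nr_i^{-1}\mcE(f\circ F_i,g\circ F_i).\]
For a word $w=w_1\cdots w_n$, let $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$, $K_w=F_wK$, $r_w=r_{w_1}\cdots r_{w_n}$, and $w^*=w_1\cdots w_{n-1}$. The metric $d$ is the effective resistance metric, and $\mu(K_w)=\mu_w:=r_w^{d_H}$, where $\sum_ir_i^{d_H}=1$. We have $V(x,r)\asymp r^{d_H}$ for $r\le1$, and $d_H\geq1$ because $K$ is connected. The Neumann heat kernel satisfies (UE) and (NLE) with $\beta=1+d_H$ \cite{HK,Ki2}.

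The space $\mathcal H_0$ consists of the $h\in\mcF$ with $\mcE(h,\varphi)=0$ whenever $\varphi|_{V_0}=0$. For $h\in\mathcal H_0$,
\begin{equation}\label{flux}
\mcE(h,\varphi)=-\sum_{z\in V_0}Hh(z)\varphi(z),\qquad\forall\varphi\in\mcF.
\end{equation}
We give $\mathcal H_0$ modulo constants the norm $\|h\|=\mcE(h,h)^{1/2}$. In finite dimensions, this is comparable to $\osc_Kh$ and to the $L^p(\mu\times\mu)$ norm of $h(x)-h(y)$. Note that $\|A_w\|\le r_w^{1/2}\le1$.

For $0<\rho<1$, let $W(\rho)=\{w:r_w\le\rho<r_{w^*}\}$. The cells $K_w$, $w\in W(\rho)$, cover $K$ and have diameter at most $C\rho$. Each meets a bounded number of the others, and only at points of $F_wV_0$. Disjoint ones are at distance at least $c\rho$; see \cite[Section 4.2]{Ki1}. Hence, for $f\in C(K)$,
\begin{equation}\label{cells}
I_p(f,c\rho;E)\lesssim\Big(\sum_w\mu_w(\osc_{K_w}f)^p\Big)^{1/p},
\end{equation}
where the sum is over the $w\in W(\rho)$ whose cells meet the $c\rho$-neighborhood of $E$.

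\subsection{Proof of Theorem \ref{thm3}}
Put
\[Z_p(\rho)=\Big(\sum_{w\in W(\rho)}\mu_w\|A_w\|^p\Big)^{1/p},\qquad z_p=\sup\big\{a\geq0:Z_p(\rho)=O(\rho^a)\big\}.\]
The function $Z_p$ is nondecreasing, since $\|A_{wv}\|\le\|A_w\|$.

\begin{proof}[Proof of (a)]
For $h\in\mathcal H_0$, restricting the integral in $I_p$ to pairs in a common cell gives
\[\Big(\sum_{w\in W(\rho)}\mu_w\|A_wh\|^p\Big)^{1/p}\lesssim I_p(h,2C\rho).\]
Apply this and (\ref{cells}) to a basis of $\mathcal H_0$. We see that $\mathcal H_0\subset\Lambda^{p,\infty}_\sigma(K)$ if and only if $Z_p(\rho)=O(\rho^s)$. It remains to prove $s_p=z_p$.

Suppose $Z_p(\rho)=O(\rho^a)$, and let $x,R,h$ be as in (\ref{omega}). For a small constant $c_1$, the cells $K_v$, $v\in W(c_1R)$, that meet $B(x,\frac32R)$ lie in $B(x,2R)$. For these $v$, we have $h\circ F_v\in\mathcal H_0$ and $\|h\circ F_v\|\lesssim1$. If $\rho<r_v$, the words of $W(\rho)$ that begin with $v$ are the words $vw$ with $w\in W(\rho/r_v)$. For small $\rho/R$, (\ref{cells}) therefore gives
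\[I_p\big(h,c\rho;B(x,R)\big)\lesssim\Big(\sum_v\mu_vZ_p(\rho/r_v)^p\Big)^{1/p}\lesssim(\rho/R)^aV(x,R)^{1/p}.\]
So $s_p\geq z_p$.

For the converse, let $0<s<s_p$. Indicators of cells span a dense subspace of $L^2$. They satisfy $I_{p'}(1_{K_w},r)=O(r^{d_H/p'})$, since only points within $Cr$ of the finite set $F_wV_0$ contribute. By (\ref{wBE}) and Lemma \ref{dual} (b), $s\le\beta-d_H/p'$. For $h\in\mathcal H_0$, bounded $\varphi$ and $t\le1$, (\ref{flux}) and (UE) give
\[\Big|\int\varphi\,\Delta P_th\,d\mu\Big|=|\mcE(h,P_t\varphi)|\lesssim\|h\|\,\|P_t\varphi\|_\infty\lesssim t^{-d_H/(\beta p')}\|h\|\,\|\varphi\|_{p'}.\]
Thus $\|t\Delta P_th\|_p\lesssim t^{s/\beta}\|h\|$, which shows that $h\in B^{p,\infty}_\sigma(K)$. By Theorem \ref{thm1}, $\mathcal H_0\subset\Lambda^{p,\infty}_\sigma(K)$, and so $z_p\geq s$.
\end{proof}

\begin{proof}[Proof of (b)]
The sums $S_n(s)=\sum_{|w|=n}r_w^{d_H-sp}\|A_w\|^p$ are submultiplicative in $n$. So $\mathscr P_p(s)$ exists and equals $\inf_nS_n(s)^{1/n}$. It is positive, because $\sum_{|w|=n}r_w^{-1}\|A_w\|^2\geq1$. For $\delta>0$,
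\[r_{\max}^{-\delta p}\mathscr P_p(s)\le\mathscr P_p(s+\delta)\le r_{\min}^{-\delta p}\mathscr P_p(s).\]
Hence $\mathscr P_p(s)=1$ has a unique real solution, and $\sum_nS_n(s)$ converges exactly when $s$ is smaller than this solution.

Let $\rho_m=r_{\max}^m$ for $m\geq1$. Every nonempty word belongs to at least one, and to at most a bounded number, of the sets $W(\rho_m)$. So $\sum_nS_n(s)$ converges if and only if $\sum_m\rho_m^{-sp}Z_p(\rho_m)^p$ does. The latter series converges for $s<z_p$ and diverges for $s>z_p$. The solution is therefore $z_p=s_p$.

For even $p$, we use the tensor power argument known for the $p$-norm joint spectral radius \cite{Pr,Z}. Let $M=\sum_ir_i^{d_H-sp}A_i^{\otimes p}$. Then $\|M^n\|\le S_n(s)$. If $e,e'$ run over an orthonormal basis, then, as $p$ is even,
\[\sum_{e,e'}\big\langle M^ne^{\otimes p},e'^{\otimes p}\big\rangle=\sum_{|w|=n}r_w^{d_H-sp}\sum_{e,e'}\langle A_we,e'\rangle^p\gtrsim S_n(s).\]
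Thus $\|M^n\|\asymp S_n(s)$, and $\mathscr P_p(s)$ is the spectral radius of $M$.
\end{proof}

\begin{proof}[Proof of (c)]
If $\beta=2$, Corollary \ref{semigroup} gives $\mathscr C(1)\le1$. Suppose $\beta>2$, that is, $d_H>1$. Let $h\in\mathcal H_0$ with $\|h\|=1$, and put $\nu_w=r_w^{-1}\|A_wh\|^2$. Both $\nu_w$ and $\mu_w$ sum to $1$ over $W(\rho)$.

The kernel of $H$ consists of the constants, so $|Hh(z)|\gtrsim1$ for some $z\in V_0$. Let $\psi$ be harmonic in each cell of $W(\rho)$, equal to $1$ at $z$, and equal to $0$ at all other points of $\bigcup_{w\in W(\rho)}F_wV_0$. By (\ref{flux}) and self-similarity,
\[1\lesssim|\mcE(h,\psi)|\lesssim\rho^{-1/2}\sum_{w\in W(\rho),\,z\in K_w}\nu_w^{1/2}.\]
The sum has a bounded number of terms. So $\nu_v\geq c_2\rho$ for some $v\in W(\rho)$, with $c_2>0$ independent of $h$ and $\rho$. Since $d_H>1$, we can fix $\rho$ with $c_2\rho\geq4\rho^{d_H}$. Then $\nu_v\geq4\mu_v$, and
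\[\sum_{w\in W(\rho)}\sqrt{\nu_w\mu_w}=1-\frac12\sum_{w\in W(\rho)}\big(\sqrt{\nu_w}-\sqrt{\mu_w}\big)^2\le1-\frac12\min_{w\in W(\rho)}\mu_w.\]
Now $\sqrt{\nu_w\mu_w}=r_w^{d_H-\beta/2}\|A_wh\|$, and $W(\rho)$ is finite. So there are $s>\beta/2$ and $\theta<1$ such that
\[\sum_{w\in W(\rho)}r_w^{d_H-s}\|A_wh\|\le\theta\|h\|,\qquad\forall h\in\mathcal H_0.\]
By iteration, the same sum over concatenations of $n$ words of $W(\rho)$ is at most $\theta^n\|h\|$. Every word is such a concatenation, for some $n\geq0$, followed by one of finitely many words. Hence $\sum_wr_w^{d_H-s}\|A_wh\|<\infty$, the sum being over all words. Applying this to a basis gives $\mathscr P_1(s)<1$. By (b), $s_1>s>\beta/2$.
\end{proof}

\subsection{Examples}
We close with the two fractals considered in \cite{CQ}.\vspace{0.2cm}

\noindent\textbf{Example 1.} On the \textit{Vicsek set}, Cao and Qiu computed $\mathscr C(p)=\frac2{d_W}\big(1+\frac{d_H-1}p\big)$. By Theorems \ref{thm1} and \ref{thm3} (a), (\ref{identity}) fails at every point of this line. Since $d_C=1$ here, the upper bound for $\mathscr C(1)$ in Theorem \ref{thm2} is attained.\vspace{0.2cm}

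\noindent\textbf{Example 2.} On the \textit{Sierpinski gasket}, $r_i=\frac35$, $r_i^{d_H}=\frac13$ and $r_i^\beta=\frac15$. The maps $A_1,A_2,A_3$ are self-adjoint on a plane, have eigenvalues $\frac35$ and $\frac15$, and are conjugate by rotations through $2\pi/3$. For a unit vector $h$, there is thus an angle $\vartheta$ such that
\[\|A_ih\|^2=a_i/25,\qquad a_i=5+4\cos(\vartheta+2\pi i/3).\]
Since $\sum_ia_i^2=99$, we have $\sum_i\|A_ih\|^4=\frac{99}{625}\|h\|^4$ for all $h$. Theorem \ref{thm3} (b) gives
\[\mathscr C(4)=2-\tfrac12\log_533\approx0.9137.\]

For $p=1$, let $S=\sum_i\sqrt{a_i}$. We have $\sum_ia_i=15$, $\sum_{i<j}a_ia_j=63$ and $a_1a_2a_3=65+16\cos3\vartheta$. Therefore
\[\frac{(S^2-15)^2-252}{8S}=\sqrt{65+16\cos3\vartheta}.\]
The left side is increasing for $S^2\geq15$, so $S$ is smallest at $\vartheta=\pi$ and largest at $\vartheta=0$. That is, $1+2\sqrt7\le S\le3+2\sqrt3$. Theorem \ref{thm3} (b) now gives
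\[1.046<2\log_5\frac{15}{3+2\sqrt3}\le\mathscr C(1)\le2\log_5\frac{15}{1+2\sqrt7}<1.080,\]
which narrows the interval $(1.02,1.14)$ found in \cite{CQ}.

\end{document}
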